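\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sM}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title[Carath\'eodory hyperbolicity via Poincar\'e functions]{Carath\'eodory hyperbolicity of the moduli space of a rational map via Poincar\'e functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
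Ji and Xie proved that the moduli space $\sM_f$ of a rational map $f$ of degree $d\geq2$ which is not flexible Latt\`es injects holomorphically, with precompact image, into a normal affine variety of dimension $2d-2$. Hence $\sM_f$ is Carath\'eodory hyperbolic, as McMullen had conjectured. Their proof rests on the rigidity theorems of McMullen and Thurston. We give a proof, for all structurally stable families, that uses neither. In their place we show that constant multipliers fix the poles and residues of a Poincar\'e function, and apply Hadamard's factorization theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The moduli space of a rational map}
Fix $d\geq2$. We write $\Rat_d$ for the space of rational maps of degree $d$, and $\sM_d$ for its quotient by M\"obius conjugacy. To each $f\in\Rat_d$, McMullen and Sullivan \cite{MS98} attached a connected complex analytic space $\sM_f$, the quotient of the Teichm\"uller space of $f$ by its modular group. It comes with a holomorphic injection
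\[
\Psi:\sM_f\to\sM_d,
\]
whose image consists of the classes of the maps quasiconformally conjugate to $f$.

A complex analytic space is \emph{Carath\'eodory hyperbolic} when its points are separated by bounded holomorphic functions. The following statement goes back to \cite[p.~473]{McM87}.

\begin{con}[McMullen]\label{conj}
If $f\in\Rat_d$ is not flexible Latt\`es, then $\sM_f$ is Carath\'eodory hyperbolic.
\end{con}

Recall that $f$ is \emph{Latt\`es} if $f\circ\Theta=\Theta\circ L$ for a holomorphic self-map $L$ of an elliptic curve $E$ and a non-constant holomorphic map $\Theta:E\to\P^1$. It is \emph{flexible Latt\`es} if one can take $\deg\Theta=2$ and $L(z)=az+b$ with $a\in\Z$. These are the Latt\`es maps that can be deformed by varying $E$. We need two standard facts about Latt\`es maps; see \cite[Sections 2--5]{MilL} and \cite[Sections 1.1--1.2]{JX23}.
\begin{itemize}
\item[(L1)] The Julia set of a Latt\`es map is $\P^1$. A map with a Latt\`es iterate is Latt\`es.
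\item[(L2)] The flexible Latt\`es locus $\FL_d\subset\sM_d$ is Zariski closed, and only countably many Latt\`es classes lie outside it.
\end{itemize}

\subsection{Main results}
A holomorphic family of rational maps is \emph{structurally stable} if each periodic point stays attracting, repelling or indifferent as the parameter varies. A holomorphic map $\Phi:X\to\sM_d$ is structurally stable if its local lifts to $\Rat_d$ are (taken on a finite branched cover where necessary). When $X$ is connected, the maps $\Phi(x)$ are then all topologically conjugate on their Julia sets: apply \cite[Theorem 4.2]{McM94} along a chain of holomorphic discs. This is the only consequence of stability that we use.

Ji and Xie settled Conjecture \ref{conj} by proving the following result \cite[Theorem 1.2]{JX24}. Our aim is to give a simpler proof of it.

\begin{thm}\label{main}
Let $X$ be a connected complex analytic space, and let $\Phi:X\to\sM_d$ be holomorphic, injective and structurally stable, with $\Phi(X)\not\subset\FL_d$. Then $X$ admits a holomorphic injection $i:X\to Y$ with precompact image into a normal affine variety $Y$ of dimension $2d-2$. In particular $X$ is Carath\'eodory hyperbolic.
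\end{thm}

We keep the construction of $Y$ from \cite{JX24}. Reciprocals of multipliers of large period are bounded on $X$, and if they determine a map up to finitely many choices, then Zariski's Main Theorem produces $Y$. The difficulty lies in this finiteness, for which \cite{JX24} quotes McMullen's rigidity theorem for stable algebraic families \cite[Theorem 2.2]{McM87}. We obtain it instead from a direct proof of the following local statement.

\begin{thm}\label{rigid}
Let $(f_t)_{t\in\D}$ be a holomorphic family in $\Rat_d$ over the unit disc, and let $N\geq1$. Suppose that one countable set contains the multipliers of all cycles of period greater than $N$ of all the maps $f_t$. Then either the $f_t$ are all M\"obius conjugate, or $f_t$ is Latt\`es for every $t$ in a non-empty open set.
\end{thm}

The idea is to follow the Poincar\'e function $\psi_t$ of a repelling periodic point placed at $\infty$. Ratios of residues of $\psi_t$ are limits of ratios of multipliers, so they are constant. This prevents the poles and zeros from moving, unless $\psi_t$ is elliptic. Hadamard's theorem then shows that $\psi_t$ is a constant multiple of $\psi_0$.

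Theorem \ref{rigid} is a form of McMullen's theorem, so only its proof is new. McMullen's proof reduces to Thurston's rigidity theorem for postcritically finite maps \cite{DH93}. Two other proofs are given in \cite{JX23}. One uses rescaling limits and dynamics on the Berkovich line. The other uses the $\la$-lemma and Sullivan's rigidity theorem for conformal expanding repellers. None of these tools appears below. Thurston's theorem is invoked once more in \cite{JX24}, to keep $\Phi(X)$ away from $\FL_d$; there we only need to pull back a complex structure.

Several ingredients are borrowed. Poincar\'e functions and periodic points close to a homoclinic orbit were used to study multipliers by Eremenko and van Strien \cite{EvS11}. The periodic points in Lemma \ref{residue} are the adjoint sequences of \cite{JX23}, and the identity theorem is applied to their multipliers in \cite{BGHR}. The passage from affine symmetries to periods in Lemma \ref{poles} is as in \cite[Lemma 2.9]{JX23} and \cite{BGHR}, which build on Ritt \cite{Rit22}. The last step is in the spirit of Nevanlinna's uniqueness theorems \cite{Nev26}. What we add is the observation that the residues hold the poles in place, and that the two together determine the family.

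For $d\geq4$, a separate result \cite[Theorem 1.3]{JX24} describes $Y$ more explicitly. We do not reprove that complement.

\subsection{Structure of the paper}
Section \ref{s2} introduces the reciprocal multiplier morphism and deduces from Theorem \ref{rigid} that its fibers are finite. Theorem \ref{main} and Conjecture \ref{conj} follow in Section \ref{s3}. Section \ref{s4}, which does not depend on Sections \ref{s2} and \ref{s3}, proves Theorem \ref{rigid}.

\section{The reciprocal multiplier morphism}\label{s2}

We recall some facts from \cite[Theorems 4.5, 4.36 and 4.50]{Sil07}. The space $\sM_d$ is an irreducible affine variety of dimension $2d-2$; it is normal, being a quotient of the smooth variety $\Rat_d$. For $g\in\Rat_d$, let $\Per_n^*(g)$ be the multiset of points of \emph{formal period} $n$, that is, the zeros of the $n$-th dynatomic polynomial. Its cardinality $\nu_n$ does not depend on $g$. It contains every point of exact period $n$, the repelling ones with multiplicity one. Any other point in it has exact period $m<n$ and multiplier a primitive $(n/m)$-th root of unity. Finally, the coefficients of
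\[
\Pi_n(g;T):=\prod_{x\in\Per_n^*(g)}\bigl(T-(g^n)'(x)\bigr)
\]
are regular functions on $\sM_d$.

Fix $N\geq1$. By Hilbert's basis theorem on $\sM_d\times\sM_d$, there is $M>N$ such that
\begin{equation}\label{noether}
\text{if $\Pi_n(f;T)=\Pi_n(g;T)$ for $N<n\leq M$, then this holds for all $n>N$.}
\end{equation}

\begin{defi}
Let $U_N\subset\sM_d\setminus\FL_d$ be the Zariski open set on which $\Pi_n(g;0)\neq0$ for $N<n\leq M$. The \emph{reciprocal multiplier morphism} $\tau_N:U_N\to\C^l$ lists the coefficients of the polynomials
\begin{equation}\label{recip}
\frac{\Pi_n(g;T)}{\Pi_n(g;0)}=\prod_{x\in\Per_n^*(g)}\Bigl(1-\frac{T}{(g^n)'(x)}\Bigr),\qquad N<n\leq M.
\end{equation}
\end{defi}

\begin{pro}\label{finite}
The fibers of $\tau_N$ are finite.
\end{pro}

\begin{proof}
Suppose that a fiber is infinite. Some irreducible component of its preimage in $\Rat_d$ then has non-constant projection to $\sM_d$, so it contains a holomorphic family $(f_t)_{t\in\D}$ with $[f_t]$ non-constant. The polynomial \eqref{recip} determines the monic polynomial $\Pi_n$. By \eqref{noether}, $\Pi_n(f_t;T)$ is therefore independent of $t$ for every $n>N$, and Theorem \ref{rigid} applies. It gives uncountably many Latt\`es classes in $U_N$, contrary to (L2).
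\end{proof}

\section{Proof of Theorem \ref{main} and Conjecture \ref{conj}}\label{s3}

We first record what a conjugacy between Julia sets preserves.

\begin{lemma}\label{top}
Let $f,g\in\Rat_d$, and let $h:J(g)\to J(f)$ be a homeomorphism with $h\circ g=f\circ h$.
\begin{enumerate}
\item If $g$ is flexible Latt\`es, then so is $f$.
\item If every point of $\Per_n^*(f)$ is repelling, then every root of $\Pi_n(g;T)$ has modulus at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $J(f)$ is homeomorphic to $J(g)=\P^1$, hence equal to $\P^1$. Write $g\circ\Theta=\Theta\circ L$, where $\Theta:E\to\P^1$ has degree $2$ and $L$ has derivative $a\in\Z$. Give the torus $E$ the complex structure that makes the branched double cover $h\circ\Theta$ holomorphic. Since $f\circ(h\circ\Theta)=(h\circ\Theta)\circ L$, the map $L$ is holomorphic for this structure too. It acts on $H_1(E,\Z)$ as multiplication by $a$, so it is again affine with derivative $a$.

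(2) The set $J(f)$ contains $\nu_n$ distinct points of exact period $n$, hence so does $J(g)$. These points exhaust $\Per_n^*(g)$, and they are not attracting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $[f]\in\Phi(X)\setminus\FL_d$. By Fatou's theorem \cite[Section 13]{MilD}, $f$ has finitely many non-repelling cycles, and each of them has at most two formal periods. So there is $N$ such that all points of $\Per_n^*(f)$ are repelling for every $n>N$. Every map in $\Phi(X)$ is conjugate to $f$ on its Julia set. By Lemma \ref{top}, $\Phi(X)\subset U_N$, and on $\Phi(X)$ the coefficients of \eqref{recip} have modulus at most $2^{\nu_n}$. Thus $\tau_N(\Phi(X))$ is bounded.

Zariski's Main Theorem \cite[Th\'eor\`eme 8.12.6]{Gro66}, followed by normalization, says the following. A morphism with finite fibers from an irreducible normal variety to $\C^l$ is the composite of an open immersion into an irreducible normal affine variety and a finite morphism. By Proposition \ref{finite} we can therefore factor $\tau_N$ as
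\[
U_N\xrightarrow{\ \eta\ }Y\xrightarrow{\ \bar\tau\ }\C^l,
\]
with $\eta$ an open immersion, $\bar\tau$ finite, and $Y$ normal and affine of dimension $2d-2$. The map $i:=\eta\circ\Phi$ is a holomorphic injection. Its image is precompact, because $\bar\tau$ is proper and $\bar\tau(i(X))$ is bounded. The coordinates of a closed embedding of $Y$ in an affine space now give bounded holomorphic functions that separate the points of $X$.
\end{proof}

\begin{proof}[Proof of Conjecture \ref{conj}]
The maps in $\Psi(\sM_f)$ are all quasiconformally conjugate to $f$, so Theorem \ref{main} applies to $\Phi=\Psi$.
\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{s4}

Since $t\mapsto[f_t]$ is holomorphic, we may shrink $\D$ around $0$ whenever convenient. The hypothesis will be used in the following form.
\begin{itemize}
\item[($*$)] Let $x(t)$ be a fixed point of $f_t^m$ depending holomorphically on $t$ in a disc. If its exact period under $f_t$ exceeds $N$ for one value of $t$, then $(f_t^m)'(x(t))$ is constant.
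\end{itemize}
Indeed, near that value the period still exceeds $N$, so the holomorphic function $(f_t^m)'(x(t))$ takes only countably many values there.

The map $f_0$ has infinitely many repelling cycles, and a critical orbit meets at most one cycle. So it has a repelling periodic point $p$, of period $k>N$, that lies on no critical orbit. Put $F_t:=f_t^k$. As $p$ is not a critical value of $F_0$, it has a simple preimage $q\neq p$ under $F_0$. Both points continue holomorphically in $t$. After conjugating by a holomorphic family of M\"obius maps, we may assume that they are $\infty$ and $0$:
\[
F_t(\infty)=F_t(0)=\infty.
\]
By ($*$), the multiplier $\la$ of $F_t$ at $\infty$ does not depend on $t$, and $|\la|>1$.

By Koenigs' theorem with parameters \cite[Section 8]{MilD}, there is a holomorphic map $\D\times\C\to\P^1$, $(t,z)\mapsto\psi_t(z)$, such that $\psi_t$ has a simple pole at $0$ and
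\begin{equation}\label{poincare}
\psi_t(\la z)=F_t(\psi_t(z)).
\end{equation}
This is the \emph{Poincar\'e function}. We note three elementary properties.

\smallskip
(a) \emph{Each $\psi_t$ has finite order} (Valiron). By \eqref{poincare}, its spherical derivative satisfies $\psi_t^\#(\la z)\leq C_t\,\psi_t^\#(z)$. So $\psi_t^\#$ grows at most polynomially, and hence so does the Ahlfors--Shimizu characteristic of $\psi_t$.

\smallskip
(b) \emph{For $t$ in a dense set $\Omega\ni0$, all poles of $\psi_t$ are simple.} Let $\Omega$ be the set of $t$ such that $\infty$ is not a critical value of any iterate of $F_t$. It contains $0$, so its complement is a countable union of proper analytic subsets of $\D$. For $t\in\Omega$, write $\psi_t(z)=F_t^n(\psi_t(\la^{-n}z))$ with $n$ large, and use that $\psi_t$ is injective near $0$.

\smallskip
(c) \emph{We may assume that $1$ is a pole of every $\psi_t$.} By \eqref{poincare} and Montel's theorem, $\psi_0(\C)$ contains $J(F_0)$, and $0\in J(F_0)$. If $\psi_0(z)=0$, then $\la z$ is a non-zero pole. It is simple, so it continues to a pole $w(t)\neq0$ of $\psi_t$, and we replace $\psi_t(z)$ by $\psi_t(w(t)z)$. Then $1,\la,\la^2,\dots$ are all poles.

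\smallskip
Fix $t_0\in\Omega$. Call a germ of holomorphic function $g_t(z)$ at $(t,z)=(t_0,0)$ a \emph{symmetry} if
\[
\psi_t\circ g_t=\psi_t.
\]
By (b) and the implicit function theorem, each pole of $\psi_{t_0}$ equals $g_{t_0}(0)$ for exactly one symmetry, and $g_t(0)$ is the continuation of that pole. Comparing principal parts at $z=0$ gives
\begin{equation}\label{res}
g_t'(0)=\frac{\Res(\psi_t,\,g_t(0))}{\Res(\psi_t,\,0)}\neq0,
\end{equation}
where primes denote derivatives in $z$.

\begin{lemma}\label{residue}
For every symmetry $g$, the number $g_t'(0)$ is independent of $t$.
\end{lemma}

\begin{proof}
We may assume $g_{t_0}(0)\neq0$, since otherwise $g_t(z)=z$. Choose discs $B\ni t_0$ and $D\ni0$ such that $g$ is defined and bounded on $B\times D$, and $\psi_t$ is injective on $D$ for $t\in B$. For large $n$, the map $\la^{-n}g_t$ sends $D$ into a compact subset of $D$. It has a unique fixed point $z_n(t)$, which is holomorphic in $t\in B$ and tends to $0$ as $n\to\infty$. By \eqref{poincare},
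\[
F_t^n\circ\psi_t\circ(\la^{-n}g_t)=\psi_t\circ g_t=\psi_t .
\]
Hence $x_n(t):=\psi_t(z_n(t))$ is a fixed point of $F_t^n$ with multiplier $\la^n/g_t'(z_n(t))$.

As $z_n(t_0)\neq0$, the points $x_n(t_0)$ tend to $\infty$ without being equal to it. Only finitely many points have period at most $N$, so $x_n(t_0)$ has period greater than $N$ for large $n$. By ($*$), $g_t'(z_n(t))$ is then constant on $B$. Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{poles}
Suppose that the continuation $v(t)$ of some pole of $\psi_{t_0}$ is not constant. Then $f_t$ is Latt\`es for every $t$ in a non-empty open set.
\end{lemma}

\begin{proof}
Let $g$ and $h$ be any two symmetries, defined and bounded on a product of discs $B\times D$. For all large $n$, the function
\[
G_t(z):=\la^n g_t\bigl(\la^{-n}h_t(z)\bigr)
\]
is defined on $B\times D$. It is a symmetry, because
\[
\psi_t\circ G_t=F_t^n\circ\psi_t\circ g_t\circ(\la^{-n}h_t)=F_t^n\circ\psi_t\circ(\la^{-n}h_t)=\psi_t\circ h_t=\psi_t.
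\]
We have $G_t'(0)=g_t'(\la^{-n}h_t(0))\,h_t'(0)$. By Lemma \ref{residue}, applied to $G$ and to $h$, the factor $g_t'(\la^{-n}h_t(0))$ is constant on $B$. Since $\la^{-n}\to0$, the identity theorem shows that
\[
g_t'\bigl(s\,h_t(0)\bigr)\ \text{ is independent of $t\in B$, for every small $s$.}
\]
Taking $h_t(0)=1$, as (c) allows, gives $g_t'=g_{t_0}'$. Taking $h_t(0)=v(t)$ then shows that $g_{t_0}'$ is constant on a non-empty open set. So every symmetry is affine: $g_t(z)=az+w(t)$, with $a\neq0$.

The identity $\psi_t(az+w(t))=\psi_t(z)$ extends to all $z\in\C$. Applying $F_t$ and replacing $z$ by $z/\la$ gives $\psi_t(az+\la w(t))=\psi_t(z)$. Hence $(\la-1)w(t)$ is a period of $\psi_t$. In particular $\la-1$ and $(\la-1)v(t)$ are periods for all $t$ near $t_0$.

On the non-empty open set where $v(t)\notin\R$, the function $\psi_t$ is therefore elliptic. By \eqref{poincare}, its period lattice $\Lambda$ satisfies $\la\Lambda\subset\Lambda$, and $\psi_t$ semiconjugates multiplication by $\la$ on $\C/\Lambda$ to $F_t$. So $F_t$ is Latt\`es, and so is $f_t$ by (L1).
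\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Assume that the second alternative fails, and let $t_0\in\Omega$. By Lemma \ref{poles}, each pole of $\psi_{t_0}$ is a pole of $\psi_t$ for $t$ near $t_0$, hence for all $t\in\D$ by the identity theorem. So the functions $\psi_t$, $t\in\Omega$, have the same set of poles $Z$, which is infinite by (c).

If $\psi_t(z)\in\{0,\infty\}$, then $\la z$ is a pole of $\psi_t$. For $t\in\Omega$, the zeros and poles of $\psi_t$ thus lie in the closed discrete set $\la^{-1}Z$. As $\Omega$ is dense, Hurwitz's theorem extends this to all $t\in\D$. By the argument principle, the order of $\psi_t$ at each point of $\la^{-1}Z$ is then independent of $t$. Therefore
\[
\psi_t=e^{P_t}\psi_0,
\]
where $P_t(z)$ is holomorphic on $\D\times\C$ and $P_0=0$. Two meromorphic functions of finite order with the same divisor differ by the exponential of a polynomial (Hadamard's theorem, see \cite[Chapter 1]{Hay64}). By (a), each $P_t$ is a polynomial.

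Let $w\in Z$, and let $g$ be the symmetry at $t_0=0$ with $g_t(0)=w$. By \eqref{res} and Lemma \ref{residue},
\[
e^{P_t(w)-P_t(0)}=\frac{g_t'(0)}{g_0'(0)}=1\qquad\text{for small $t$.}
\]
The holomorphic function $t\mapsto P_t(w)-P_t(0)$ vanishes at $0$, so it vanishes on $\D$. Thus the polynomial $P_t$ takes a single value on the infinite set $Z$, and it is constant.

We have shown that $\psi_t=c(t)\psi_0$ with $c:\D\to\C^*$ holomorphic. After replacing $f_t(x)$ by $c(t)^{-1}f_t(c(t)x)$, equation \eqref{poincare} gives $F_t=F_0$. Now $f_t$ commutes with $F_0$, so it preserves the finite set of fixed points of each $F_0^n$. By continuity in $t$, it agrees with $f_0$ on these sets. Their union is infinite, hence $f_t=f_0$.
\end{proof}

\begin{thebibliography}{McM94}

\bibitem[BGHR]{BGHR} X. Buff, T. Gauthier, V. Huguin and J. Raissy, \emph{Entire or rational maps with integer multipliers}, arXiv:2212.03661.

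\bibitem[DH93]{DH93} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[EvS11]{EvS11} A. Eremenko and S. van Strien, \emph{Rational maps with real multipliers}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6453--6463.

\bibitem[Gro66]{Gro66} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Hay64]{Hay64} W. K. Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem[JX23]{JX23} Z. Ji and J. Xie, \emph{Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics}, Forum Math. Pi \textbf{11} (2023), e11.

\bibitem[JX24]{JX24} Z. Ji and J. Xie, \emph{The moduli space of a rational map is Carath\'eodory hyperbolic}, arXiv:2404.04568.

\bibitem[McM87]{McM87} C. T. McMullen, \emph{Families of rational maps and iterative root-finding algorithms}, Ann. of Math. \textbf{125} (1987), 467--493.

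\bibitem[McM94]{McM94} C. T. McMullen, \emph{Complex dynamics and renormalization}, Ann. of Math. Stud. 135, Princeton University Press, 1994.

\bibitem[MS98]{MS98} C. T. McMullen and D. P. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics III. The Teichm\"uller space of a holomorphic dynamical system}, Adv. Math. \textbf{135} (1998), 351--395.

\bibitem[Mil06a]{MilD} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Ann. of Math. Stud. 160, Princeton University Press, 2006.

\bibitem[Mil06b]{MilL} J. Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc., Z\"urich, 2006, 9--43.

\bibitem[Nev26]{Nev26} R. Nevanlinna, \emph{Einige Eindeutigkeitss\"atze in der Theorie der meromorphen Funktionen}, Acta Math. \textbf{48} (1926), 367--391.

\bibitem[Rit22]{Rit22} J. F. Ritt, \emph{Periodic functions with a multiplication theorem}, Trans. Amer. Math. Soc. \textbf{23} (1922), 16--25.

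\bibitem[Sil07]{Sil07} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math. 241, Springer, 2007.

\end{thebibliography}

\end{document}
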